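\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,booktabs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\one}{\mathbf 1}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}

\title{The Exact Mutual Information Bound\\ under Local Privacy over All Priors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A data provider holds one of $d$ values and publishes a locally $\epsilon$-differentially private view of it. Wang et al.\ (2016) found the largest mutual information between value and view when the value is uniformly distributed. They asked what happens for other priors, and which domain size is best. We answer both questions. For every $d$ and $\epsilon$, the maximum $C_d$ over all priors is given by their formula, with the fractions $k/d$ replaced by the values of zero-one matrix games with $d$ rows. We determine which fractions are such values, up to a subexponential factor in the numerator and over the full privacy region. It follows that $C_d$ approaches its limit at the rate $(4/d)^{2d}e^{o(d)}$ for almost every $\epsilon$, and at the rate $(4/d)^{d}e^{o(d)}$ for the worst $\epsilon$ in any compact interval. For almost every $\epsilon$, uniform priors converge only polynomially fast and are suboptimal for all large $d$.
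\end{abstract}

\section{Introduction}

Under local differential privacy, each data provider randomizes a secret value before an aggregator sees it. The mutual information between the secret and its private view measures how much the aggregator can learn. Its maximum over all priors and all private mechanisms is the channel capacity of the privacy constraint.

Kairouz, Oh and Viswanath \cite{kov} reduced the problem for a fixed prior to a linear program with $2^d$ variables. Wang et al.\ \cite{wang} solved it for the uniform prior, where a random subset of a fixed size $k$ is the optimal output. They left open whether their bound survives prior knowledge, and which domain size maximizes the information. Optimizing the prior together with the mechanism is no longer a linear program, and the symmetry used in \cite{wang} and in its recent generalization \cite{npl} is lost.

In this work we remove the assumption on the prior. The optimal priors are in general not uniform, and the capacity is governed by the arithmetic of zero-one matrices.

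\textbf{Our contributions.}\quad
We give the exact capacity for every $d$ and $\epsilon$, with a mechanism that attains it using at most $d$ outputs (Theorem~\ref{thm:exact}). The formula is a maximum over the finite set $V_d$ of values of zero-one games with $d$ rows.

We then describe $V_d$. For a reduced fraction $q\le 1/2$ and $s=d-1/q$, membership has a threshold at numerator $(s/4)^{s/2}e^{o(s)}$: every fraction below the threshold belongs to $V_d$, and none above it does (Theorem~\ref{thm:values}). This gives the sharp rate of convergence of the capacity (Theorem~\ref{thm:gap} and Corollary~\ref{cor:rate}) and the optimal domain size (Corollary~\ref{cor:size}).

\section{Mutual Information}

The secret $X$ has a prior $P$ on $[d]=\{1,\dots,d\}$, and the private view $Z$ has law $Q(\cdot|X)$. The mechanism $Q$ is locally $\epsilon$-differentially private, written $Q\in M_\epsilon$, if $Q(E|x)\le e^\epsilon Q(E|x')$ for all inputs $x,x'$ and all events $E$. Throughout, $\epsilon>0$ and logarithms are natural. We study
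\[
C_d=C_d(\epsilon)=\sup_P\ \sup_{Q\in M_\epsilon} I(X;Z).
\]
Put $\gamma=e^\epsilon-1$ and
\[
F(q)=\frac{\epsilon e^\epsilon q}{1+\gamma q}-\log(1+\gamma q),\qquad
q_*=\frac{\epsilon e^\epsilon-\gamma}{\gamma^2},\qquad r_*=\frac1{q_*}.
\]
We have $0<q_*<1/2$; the second inequality is equivalent to $\epsilon<\sinh\epsilon$. Also $F(0)=F(1)=0$ and $F'(q)=\gamma^2(q_*-q)/(1+\gamma q)^2$. So $F$ increases strictly up to $q_*$ and then decreases strictly. Its maximum is
\[
C_\infty=F(q_*)=\log\frac{e^\epsilon-1}{\epsilon}+\frac{\epsilon}{e^\epsilon-1}-1 .
\]
In this notation, the theorem of \cite{wang} says that the optimum for the uniform prior is $U_d=\max_{0\le k\le d}F(k/d)$.

\subsection{Exact Bound}

The \emph{value} of a zero-one matrix $A$ with $d$ rows is $\min_P\max_j\sum_xP(x)A_{xj}$, where $P$ ranges over probability vectors. Let $V_d$ be the set of all such values. It is a finite set of rationals containing $0$ and $1$.

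\begin{theorem}\label{thm:exact}
For every $d$ and every $\epsilon>0$,
\[
C_d=\max_{q\in V_d}F(q)=\max\{F(q_-),F(q_+)\},
\]
where $q_-=\max(V_d\cap[0,q_*])$ and $q_+=\min(V_d\cap[q_*,1])$. The bound is attained by a balanced-subset mechanism (Definition~\ref{def:mech}) with at most $d$ outputs.
\end{theorem}

To describe $V_d$, write $\bar s=\max\{s,4\}$ and define
\[
N_+(s)=(\bar s/4)^{\bar s/2}e^{3\sqrt{\bar s}},\qquad
N_-(s)=\begin{cases}(s/4)^{s/2}e^{-s^{0.53}},&s\ge s_0,\\ 1,&s<s_0.\end{cases}
\]
Here $s_0$ is a sufficiently large absolute constant. Both functions are nondecreasing.

\begin{theorem}\label{thm:values}
Let $q=u/v\in(0,1/2]$ be in lowest terms, and let $s=d-1/q$.
\begin{enumerate}
\item[(a)] If $q\in V_d$, then $s\ge0$ and $u\le N_+(s)$.
\item[(b)] If $s\ge0$ and $u\le N_-(s)$, then $q\in V_d$.
\end{enumerate}
\end{theorem}

Part (a) is proved in Appendix~\ref{app:upper} and part (b) in Section~\ref{sec:construct}. Together they turn the capacity into a question of rational approximation. Let $\rho(r,N)$ be the distance from $r$ to the nearest fraction with denominator at most $N$.

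\begin{theorem}\label{thm:gap}
Let $s=d-r_*$ and $\omega=\gamma q_*^2/(1+\gamma q_*)$. If $s\le0$, then $C_d=F(1/d)$. If $s\ge 0$, then
\[
c_1\,\omega^2\rho\big(r_*,N_+(s+1)\big)^2\ \le\ C_\infty-C_d\ \le\ c_2\,\omega^2\rho\big(r_*,N_-(s-1)\big)^2,
\]
where $c_1,c_2>0$ are absolute constants.
\end{theorem}

\begin{corollary}\label{cor:rate}
Let $d\to\infty$. Implied constants may depend on the interval in (a) and on $\epsilon$ in (b).
\begin{enumerate}
\item[(a)] For all $0<\epsilon_1<\epsilon_2$,
\[
\sup_{\epsilon_1\le\epsilon\le\epsilon_2}(C_\infty-C_d)=(4/d)^{d}\,e^{O(d^{0.53})}.
\]
\item[(b)] For Lebesgue-almost every $\epsilon>0$,
\[
C_\infty-C_d=(4/d)^{2d}\,e^{O(d^{0.53})},\qquad\text{whereas}\qquad
C_\infty-\max_{m\le d}U_m\ge d^{-4-o(1)} .
\]
\end{enumerate}
\end{corollary}

The two equalities are two-sided estimates. Theorem~\ref{thm:gap} and its corollary are proved in Appendix~\ref{app:rate}.

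\subsection{Proof and Mechanism}

We now prove Theorem~\ref{thm:exact}. A probability law $w$ of a random set $S\subseteq[d]$ is \emph{$q$-regular} if $\Pr(x\in S)=q$ for every $x$. A pair $(P,w)$ is \emph{$q$-balanced} if, in addition, $P(S)=q$ almost surely.

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item[(i)] $q\in V_d$ if and only if there is a $q$-balanced pair on $[d]$.
\item[(ii)] $V_d\subseteq V_{d+1}$, and $k/d\in V_d$ for $0\le k\le d$. If $q\in V_d$, then $1-q\in V_d$ and $q/(1+q)\in V_{d+1}$.
\item[(iii)] If $0<q\in V_d$, there are $m\le d$, an invertible $A\in\{0,1\}^{m\times m}$ and $\lambda,\mu\in(0,1]^m$ such that
\[
A\lambda=A^{\mathsf T}\mu=\one,\qquad \textstyle\sum_j\lambda_j=\sum_i\mu_i=1/q .
\]
Hence $q\ge1/d$, the numerator of $q$ divides $\det A$, and some $q$-balanced pair on $[d]$ uses at most $d$ sets.
\end{enumerate}
\end{lemma}

These are standard facts about matrix games; (iii) is essentially the kernel theorem of Shapley and Snow \cite{ss}. Appendix~\ref{app:basic} contains a proof.

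\textbf{Combinatorial representation \cite{kov}.}\quad
Mutual information is the supremum over finite quantizations of $Z$, and quantization preserves privacy. So we may assume that $Z$ takes finitely many values.

Put $a_S=\one+\gamma\one_S$. Each column $Q(z|\cdot)$ is a nonnegative multiple of a point of the cube $[1,e^\epsilon]^d$, whose vertices are the vectors $a_S$. Split each column into multiples of these vertices, and then merge proportional columns. Splitting cannot decrease the information, and this merging preserves it. We obtain $Q(S|x)=\theta_Sa_S(x)$, with $\theta$ in the compact polytope
\[
\Theta=\Big\{\theta\ge0:\ \sum_S\theta_Sa_S=\one\Big\}.
\]
Conversely, every $\theta\in\Theta$ defines a private mechanism. Normalizing $\theta$ to have sum one shows that the points of $\Theta$ are exactly $\theta_S=w(S)/(1+\gamma q)$, where $w$ is $q$-regular for some $q\in[0,1]$.

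\textbf{Information identity.}\quad
Let $\psi(t)=(1+\gamma t)\log(1+\gamma t)$, a strictly convex function. We have $\Pr(Z=S)=\theta_S(1+\gamma P(S))$ and $\E_wP(S)=q$. Therefore
\begin{equation}\label{eq:info}
I(X;Z)=\sum_S\theta_S\big[\epsilon e^\epsilon P(S)-\psi(P(S))\big]
=F(q)-\frac{\Delta_w(P)}{1+\gamma q},
\end{equation}
where $\Delta_w(P)=\E_w\psi(P(S))-\psi(q)$. By Jensen's inequality, $\Delta_w(P)\ge0$, with equality exactly when $(P,w)$ is balanced. By Lemma~\ref{lem:basic}, each $F(q)$ with $q\in V_d$ is thus attained, with at most $d$ outputs.

\textbf{Balancing the prior.}\quad
It remains to show that some maximizer of \eqref{eq:info} is balanced. A maximizer $(P,w)$ exists by compactness. We may delete the inputs of zero mass, by intersecting $S$ with the support of $P$. The resulting pair is a maximizer on the smaller domain. Indeed, any pair on that domain extends back with the same information: give each deleted input zero mass, and put it in $S$ independently with the common inclusion probability. So assume that $P$ is strictly positive.

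For this $P$, the information is linear in $\theta$. We may therefore take $\theta$ to be a vertex of $\Theta$; let $w$ and $q$ now refer to this vertex. The vectors $a_S$ with $w(S)>0$ are linearly independent. Hence there is a real vector $\bar P$, possibly with negative entries, such that
\[
\bar P\cdot a_S=1+\gamma q\qquad\text{whenever }w(S)>0.
\]
Averaging over $w$ gives $\bar P\cdot\one=1$. It follows that $\bar P(S)=q$ on the support of $w$.

Since $P$ is strictly positive, $P_t=(1-t)P+t\bar P$ is a prior for small $t>0$. We have $P_t(S)=(1-t)P(S)+tq$, so convexity gives $\Delta_w(P_t)\le(1-t)\Delta_w(P)$. Maximality forces $\Delta_w(P)=0$. Thus $q\in V_d$ and $C_d=F(q)$. The second formula in Theorem~\ref{thm:exact} follows from the unimodality of $F$.\qed

\begin{definition}[Balanced-subset mechanism]\label{def:mech}
The mechanism of a $q$-balanced pair $(P,w)$ outputs a set $S\subseteq[d]$ with probability
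\[
Q(S|x)=\begin{cases}e^\epsilon w(S)/(1+\gamma q),&x\in S,\\ w(S)/(1+\gamma q),&x\notin S.\end{cases}
\]
Under the prior $P$, its mutual information is $F(q)$.
\end{definition}

\subsection{Limitation of Existing Mechanisms}

The $k$-subset mechanism is the case in which $P$ is uniform and $w$ is uniform on the sets of size $k$. The first expression in \eqref{eq:info} equals $\E F(P(Z))$. For the uniform prior this is an average of numbers $F(k/d)$, which recovers the bound of \cite{wang}.

The $k$-subset mechanism and the binary and multivariate randomized response mechanisms are all symmetric under permutations of the domain. Mutual information is concave in the prior, so each of them does best under the uniform prior and never exceeds $U_d$. By Corollary~\ref{cor:rate}(b), for almost every $\epsilon$ we have $C_d>U_d$ for all large $d$. Thus the bound of \cite{wang} does not hold for all priors, and these mechanisms miss the capacity. In the low privacy region $d\le r_*$, on the other hand, Theorem~\ref{thm:gap} shows that multivariate randomized response attains it.

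\section{Construction of Balanced Pairs}\label{sec:construct}

To prove Theorem~\ref{thm:values}(b), we give the inputs nonnegative integer weights of total $W$. We then draw a set that contains each input with probability $q$ and always has weight $qW$. Almost all inputs belong to a \emph{core} that does not depend on $q$. The others form a few \emph{registers}, which cancel the fluctuation of the weight chosen from the core.

\subsection{Core}

\begin{lemma}\label{lem:core}
For every sufficiently large prime $\ell$ there are an integer $n=\ell+O(\log\ell)$, an invertible matrix $B\in\{\pm1\}^{n\times n}$ with rows $b_1=\one,b_2,\dots,b_n$, and a vector $h\in\Z_{\ge0}^n$ with greatest common divisor $1$, such that
\[
b_i\cdot h=0\quad(i\ge2),\qquad H:=\sum_ih_i\ge\Big(\frac{\sqrt\ell-3}{2}\Big)^{\ell-3},
\]
and all entries of $B^{-1}$ have absolute value at most $\Gamma=e^{O(\sqrt\ell)}$.
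\end{lemma}

The proof, in Appendix~\ref{app:core}, removes one cyclic diagonal from Paley's quadratic residue matrix. We need the following consequence:
\begin{equation}\label{eq:cover}
\text{every integer in $[nH,(n+1)H)$ equals $c\cdot h$ for some $c\in\{0,\dots,2n\}^n$.}
\end{equation}
To see this, take an integer $0\le a<H$ and choose $c\in\Z^n$ with $c\cdot h=a$. Expand $c$ in the basis $b_1,\dots,b_n$. The coefficient of $b_1$ is $a/H\in[0,1)$. Subtracting integer multiples of $b_2,\dots,b_n$ puts the other coefficients in $[0,1)$ and preserves $c\cdot h$. Now $\|c\|_\infty<n$, and $c+n\one$ represents $nH+a$.

\subsection{Randomizer}

A register realizes a prescribed random weight while keeping all inclusion probabilities equal.

\begin{lemma}\label{lem:register}
Let $L\ge1$, and let $R$ be an integer with $0\le R-6(2^{L+1}-1)<2^{L+1}$. There is a list of at most $7(L+1)$ positive integers, with sum $R$, that has the following property. Let $q\in[1/3,1/2]$, and let $Y$ be an integer random variable with $\E Y=qR$ and $|Y-qR|\le2^L$. Given $Y$, one can draw a sublist with sum $Y$ so that each item is drawn with unconditional probability $q$.
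\end{lemma}

\begin{proof}
By binary expansion, $R=\sum_{i=0}^LK_i2^i$ with $K_i\in\{6,7\}$. Take $K_i$ copies of $2^i$. Put $D_L=(Y-qR)/2^L$. For $i=L,\dots,0$, round $qK_i+D_i$ randomly to its floor or ceiling $\nu_i$, preserving its conditional mean, and put $D_{i-1}=2(qK_i+D_i-\nu_i)$. By induction,
\[
\E D_i=0,\qquad |D_i|\le2,\qquad Y-\sum_{j>i}2^j\nu_j=q\sum_{j\le i}K_j2^j+2^iD_i .
\]
Since $2\le qK_i\le K_i-2$, we have $0\le\nu_i\le K_i$. At $i=0$ the identity shows that $qK_0+D_0$ is already an integer, so $Y=\sum_i2^i\nu_i$. Choose $\nu_i$ of the copies of $2^i$ uniformly at random. Each is chosen with probability $\E\nu_i/K_i=q$.
\end{proof}

\begin{proposition}\label{prop:build}
In the setting of Lemma~\ref{lem:core}, there is $d_\ell=\ell+O(\sqrt\ell\log\ell)$ such that $V_{d_\ell}$ contains every fraction $q=u/v\in[1/3,1/2]$ with $v\le H$.
\end{proposition}

\begin{proof}
Let $k$ be the least integer with $2^k>2n$. Let $M=2^L$ be the least power of two with
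\[
M\ge6k(4n+1)(n^2\Gamma+1),
\]
and put $R=6(2M-1)$. Then $k=O(\log\ell)$ and $L=O(\sqrt\ell)$. We write $h(T)=\sum_{i\in T}h_i$.

\emph{Step 1: the weights.} Since $v\le H$, by \eqref{eq:cover} we can choose $c\in\{0,\dots,2n\}^n$ so that $v$ divides
\[
W=\big(M+(2k+1)R\big)H+c\cdot h .
\]
Then $qW$ is an integer. Using \eqref{eq:cover} again, choose $c'\in\{0,\dots,2n\}^n$ with $c'\cdot h\equiv qW\pmod H$. Define sets $T_j\subseteq[n]$ by the binary expansions
\[
c=\sum_{j=1}^k2^{j-1}\one_{T_j},\qquad c'=\sum_{j=1}^k2^{j-1}\one_{T_{k+j}},
\]
and let $T_{2k+j}=[n]\setminus T_j$ for $1\le j\le2k$. For $1\le j\le 4k$, let $f_j$ and $g_j$ be the coefficients attached to the index $j$ in the first and second expansion, or zero if that index is absent. Then $0\le f_j,g_j\le2n$. With $H_j=h(T_j)$,
\[
\sum_{j=1}^{4k}H_j=2kH,\qquad\sum_{j=1}^{4k}f_jH_j=c\cdot h,\qquad\sum_{j=1}^{4k}g_jH_j=c'\cdot h .
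\]
Put $R_j=R+f_j$ for $j\ge1$, and put $H_0=H$ and $R_0=R$.

The domain consists of $n$ core inputs, of weights $Mh_i$, and of registers $0,\dots,4k$. Register $j$ has one input for each item of the list in Lemma~\ref{lem:register} with sum $R_j$. The weight of that input is $H_j$ times the item. The total weight is
\begin{equation}\label{eq:total}
MH+\sum_{j=0}^{4k}R_jH_j=W .
\end{equation}
The number of inputs is at most $d_\ell:=n+7(4k+1)(L+1)$.

\emph{Step 2: integer targets.} For $j\ge1$ put $y_j=\lceil qR\rceil+2n+g_j$. Then $\sum_{j\ge1}y_jH_j\equiv c'\cdot h\equiv qW\pmod H$. So there is an integer $y_0$ with
\begin{equation}\label{eq:target}
\sum_{j=0}^{4k}y_jH_j=qW .
\end{equation}
For $j\ge1$ put $\pi_j=(y_j-qR_j)/M$, which lies in $[0,(4n+1)/M]$. By the choice of $M$, the sum $\pi=\sum_{j\ge1}\pi_j$ satisfies $(n^2\Gamma+1)\pi\le2/3$.

\emph{Step 3: sampling the core.} Define real numbers $t_i$ by
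\begin{equation}\label{eq:mean}
(2q-1)\one-\sum_{j=1}^{4k}\pi_j(2\cdot\one_{T_j}-\one)=\sum_{i=1}^nt_ib_i .
\end{equation}
Since $b_1=\one$ and the entries of $B^{-1}$ are bounded by $\Gamma$,
\[
\sum_i|t_i|\le\tfrac13+n^2\Gamma\pi\le1-\pi .
\]
Draw a label $J\in\{0,\dots,4k\}$ and a set $S_0\subseteq[n]$ as follows.
\begin{itemize}
\item For $j\ge1$, with probability $\pi_j$, take $J=j$ and $S_0=T_j$.
\item For $1\le i\le n$, with probability $|t_i|$, take $J=0$ and let $S_0$ be the set of positive coordinates of $t_ib_i$.
\item With the remaining probability, take $J=0$ and let $S_0$ be $\emptyset$ or $[n]$ with equal chances.
\end{itemize}
By \eqref{eq:mean}, $\E(2\cdot\one_{S_0}-\one)=(2q-1)\one$. So each core input lies in $S_0$ with probability $q$. If $J=0$, then $h(S_0)\in\{0,H/2,H\}$, because $b_i\cdot h=0$ for $i\ge2$.

\emph{Step 4: sampling the registers.} Define
\[
Y_0=y_0-M\,\frac{h(S_0)}H\,\one_{\{J=0\}},\qquad Y_j=y_j-M\,\one_{\{J=j\}}\quad(j\ge1).
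\]
These are integers, since $M$ is even. By \eqref{eq:target}, every outcome satisfies
\begin{equation}\label{eq:const}
Mh(S_0)+\sum_{j=0}^{4k}Y_jH_j=qW .
\end{equation}
For $j\ge1$ we have $\E Y_j=y_j-M\pi_j=qR_j$. Also $\E h(S_0)=qH$. Taking expectations in \eqref{eq:const} and comparing with \eqref{eq:total} gives $\E Y_0=qR_0$.

Each $Y_j$ takes its values in an interval of length $M$, so $|Y_j-qR_j|\le M$. Apply Lemma~\ref{lem:register} to $Y_j$ in register $j$, and let $S$ be the union of $S_0$ and the chosen items. Every input lies in $S$ with probability $q$. By \eqref{eq:const}, $S$ always has weight $qW$. Dividing the weights by $W$ gives a $q$-balanced pair, and Lemma~\ref{lem:basic} gives $q\in V_{d_\ell}$.
\end{proof}

\subsection{Domain Size $d$}

\begin{proof}[Proof of Theorem~\ref{thm:values}(b)]
If $0\le s<s_0$, then $q=1/v$ with $v\le d$, and Lemma~\ref{lem:basic}(ii) applies.

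Let $s\ge s_0$. Put $j=\lfloor1/q\rfloor-2\ge0$, and define $q'$ by $1/q'=1/q-j$. Then $q'\in(1/3,1/2]$, its denominator is less than $3u$, and $d-j\ge s$.

Baker, Harman and Pintz \cite{bhp} proved that $[z-z^{0.525},z]$ contains a prime for all large $z$. Choose a prime $\ell\in[s-2s^{0.525},\,s-s^{0.525}]$. If $s_0$ is large enough, then $d_\ell\le s$ and
\[
\log H\ge\frac s2\log\frac s4-O(s^{0.525}\log s)\ge\log\big(3N_-(s)\big).
\]
Proposition~\ref{prop:build} gives $q'\in V_{d_\ell}\subseteq V_{d-j}$. The map $q\mapsto q/(1+q)$ adds one to $1/q$. So $j$ applications of Lemma~\ref{lem:basic}(ii) give $q\in V_d$.
\end{proof}

We can now answer the question about the best domain size.

\begin{corollary}\label{cor:size}
The capacity $C_d$ is nondecreasing in $d$ and tends to $C_\infty$. It reaches $C_\infty$ at a finite $d$ if and only if $q_*$ is rational. If $q_*=u/v$ in lowest terms, the least such $d$ is
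\[
\frac vu+t+O(t^{0.53}),\qquad\text{where $t\ge4$ solves }(t/4)^{t/2}=u ,
\]
with an absolute implied constant.
\end{corollary}

\begin{proof}
The first two statements follow from Theorem~\ref{thm:exact} and Lemma~\ref{lem:basic}(ii), because $C_d=C_\infty$ exactly when $q_*\in V_d$. Put $s=d-v/u$. The function $z\mapsto\frac z2\log\frac z4$ has derivative at least $1/2$ on $[4,\infty)$. If $q_*\in V_d$, Theorem~\ref{thm:values}(a) therefore gives $s+4\ge\bar s\ge t-6\sqrt t$. Conversely, part (b) applies once $s\ge s_0$ and $s-t\ge2s^{0.53}$. Both hold for $s\ge t+Kt^{0.53}$, where $K$ is a large absolute constant.
\end{proof}

As $u\to\infty$, we have $t\sim2\log u/\log\log u$. A uniform prior reaches $C_\infty$ only when $d$ is a multiple of $v$.

\section{Related Work}

\textbf{Mutual information bound.}\quad
The representation by the vectors $a_S$ and the linear program over $\Theta$ are due to Kairouz, Oh and Viswanath \cite{kov}. The function $F$, its maximizer and the constant $C_\infty$ come from Wang et al.\ \cite{wang}, who state $C_\infty$ as a dimension-free bound for uniform priors. Its validity for other priors is an easy consequence, for which we claim no novelty. Nam, Park and Lee \cite{npl} recover the uniform-prior theorem from a general symmetry reduction. Ravi \cite{ravi} studies the information between a view and one of several hypotheses under a given prior, and proves that computing its optimum is NP-hard. To our knowledge, the best bounds on $C_d$ available from earlier work were $\max_{m\le d}U_m\le C_d\le C_\infty$.

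\textbf{Zero-one matrices.}\quad
Regular laws are, up to scaling, the balanced collections of cooperative game theory \cite{shapley}. Alon and V\~u \cite{av}, building on H{\aa}stad \cite{hastad}, perturbed Hadamard matrices to obtain sign matrices with very large primitive kernel vectors. Kuhlmann, Oertel and Wengiel \cite{kow} reach the size $n^{n/2}2^{-n-o(n)}$ in all large dimensions by random perturbation. Lemma~\ref{lem:core} is a result of the same kind. We give a separate deterministic proof, based on Paley's matrix \cite{paley}, to get the error term that we need.

Hong and Li \cite{hl} realize long intervals of integers as determinants of zero-one matrices, and report a longer interval due to Prajapati. Theorem~\ref{thm:values}(b) has a further requirement: a prescribed fraction must arise from \emph{nonnegative} solutions of both $A\lambda=\one$ and $A^{\mathsf T}\mu=\one$. The registers provide this. Their rounding rule is a form of dependent rounding, in the spirit of \cite{srinivasan}.

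\section{Results for Small Domains}

Table~\ref{tab} and Theorem~\ref{thm:exact} give the capacity in closed form for $d\le5$ and every $\epsilon$.

\begin{table}[h]
\centering
\caption{The capacity $C_d$ is the maximum of $F$ over the listed fractions.}\label{tab}
\begin{tabular}{cl}
\toprule
$d$ & $V_d\cap(0,1/2]$\\
\midrule
2 & $1/2$\\
3 & $1/3,\ 1/2$\\
4 & $1/4,\ 1/3,\ 2/5,\ 1/2$\\
5 & $1/5,\ 1/4,\ 2/7,\ 1/3,\ 3/8,\ 2/5,\ 3/7,\ 4/9,\ 1/2$\\
\bottomrule
\end{tabular}
\end{table}

The largest determinants of zero-one matrices of orders $1,\dots,5$ are $1,1,2,3,5$ \cite{oeis}. So Lemma~\ref{lem:basic}(iii), applied to $q$ and $1-q$, excludes all other fractions. Lemma~\ref{lem:basic}(ii) produces every entry except $4/9$. For that entry, take $P=(3,2,2,1,1)/9$ and the sets $\{1,4\}$, $\{1,5\}$, $\{2,3\}$, $\{2,4,5\}$, $\{3,4,5\}$, with probabilities $(2,2,3,1,1)/9$.

For example, let $d=4$ and $\epsilon=\log2$. Then
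\[
U_4\approx0.05663,\qquad U_3\approx0.05889,\qquad C_4=\tfrac47\log2-\log\tfrac75\approx0.05961,\qquad C_\infty\approx0.05966 .
\]
The capacity is attained by $P=(2,1,1,1)/5$ and the sets $\{1\}$, $\{2,3\}$, $\{2,4\}$, $\{3,4\}$, with $w=(2,1,1,1)/5$.

\section{Conclusion}

Once the prior is free, an optimal local private mechanism outputs sets of a fixed prior mass, where the $k$-subset mechanism outputs sets of a fixed size. The available masses are the values of zero-one games. They include all fractions up to a Hadamard-type threshold, and so the capacity converges superexponentially in the domain size.

\textbf{Limitation and future work.}\quad
Theorem~\ref{thm:values} does not decide the numerators between $N_-(s)$ and $N_+(s)$. The exponent $0.53$ comes from gaps between primes and is unlikely to be optimal. Theorem~\ref{thm:exact} is an exact finite formula, but we give no polynomial-time algorithm for $q_-$ and $q_+$. We also give no closed form for the optimum under one prescribed non-uniform prior.

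\newpage
\section*{\centering\emph{Supplementary Materials}}
\appendix

\section{Proof of Lemma \ref{lem:basic}}\label{app:basic}

A $q$-balanced pair extends to any larger domain: give each new input zero mass, and put it in $S$ independently with probability $q$.

(i) Given a $q$-balanced pair, take the matrix whose columns are the vectors $\one_S$ with $w(S)>0$. The strategies $P$ and $w$ show that its value is $q$.

Conversely, regard the columns of a matrix of value $q$ as sets. The minimax theorem gives $P$ and $w$ with $P(S)\le q$ for all columns $S$, and $\Pr_w(x\in S)\ge q$ for all $x$. Since $\E_wP(S)=\sum_xP(x)\Pr_w(x\in S)$, these inequalities are equalities on the supports of $w$ and $P$ respectively. Restricting to the support of $P$ gives a balanced pair, which we extend to $[d]$.

(ii) The inclusion follows by extension. The uniform prior with a uniform $k$-subset gives $k/d$. Complementing $S$ gives $1-q$. For $q'=q/(1+q)$, add an input of mass $q'$ and divide the old masses by $1+q$. Take the new singleton with probability $q'$, and otherwise draw $S$ from $w$. This pair is $q'$-balanced.

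(iii) Let $A$ be the incidence matrix between the supports of $P$ and $w$. Then $\mu=P/q$ and $\lambda=w/q$ solve $A\lambda=\one$ and $A^{\mathsf T}\mu=\one$. If the columns are dependent, Carath\'eodory's theorem for cones gives a nonnegative solution $\lambda$ of smaller support, and we delete the unused columns. If the rows are dependent, we do the same with $\mu$. Each step leaves one of the two vectors unchanged, and $\sum_j\lambda_j=\mu^{\mathsf T}A\lambda=\sum_i\mu_i$. So both sums remain $1/q$.

The process ends with $A$ square and invertible, and with $\lambda,\mu>0$. Every row and column contains a one, so $\lambda_j,\mu_i\le1$ and $1/q\le m\le d$. Since $1/q=\one^{\mathsf T}A^{-1}\one$, the numerator of $q$ divides $\det A$. Finally, $(q\mu,q\lambda)$ is a balanced pair with $m$ sets. It extends to $[d]$ without new sets if we repeat a row of $A$ and give the copies zero mass.\qed

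\section{Proof of Theorem \ref{thm:values}(a)}\label{app:upper}

Hadamard's inequality alone gives a bound in terms of $d$. To get one in terms of $s$, we first rescale the matrix. Take $A,\lambda,\mu,m$ from Lemma~\ref{lem:basic}(iii), and put
\[
t=m-1/q=\sum_i(1-\mu_i)=\sum_j(1-\lambda_j).
\]
Then $0\le t\le s$. Let $\tau=\sqrt{\bar s}/2\ge1$ and $\tilde A_{ij}=A_{ij}\,\tau^{-(1-\mu_i)/2}\,\tau^{-(1-\lambda_j)/2}$, so that $\det A=\tau^t\det\tilde A$. Define
\[
y=\frac{\one-\mu}{\sqrt{2\tau}},\qquad z=\frac{\one-\lambda}{\sqrt{2\tau}},\qquad G=\tilde A-yz^{\mathsf T},\qquad
K=\begin{pmatrix}G&y\\-z^{\mathsf T}&1\end{pmatrix}.
\]
By the Schur complement formula, $\det K=\det\tilde A$. The entries of $G$ satisfy
\[
\tau G_{ij}=A_{ij}\tau^{(\mu_i+\lambda_j)/2}-\tfrac12(1-\mu_i)(1-\lambda_j).
\]
We claim that
\begin{equation}\label{eq:entry}
\tau^2G_{ij}^2\le\tfrac14(1-\mu_i)(1-\lambda_j)+A_{ij}\big[\tau\mu_i(1-\lambda_j)+\tau(1-\mu_i)\lambda_j+\tau^2\mu_i\lambda_j\big].
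\end{equation}
This is clear if $A_{ij}=0$. If $A_{ij}=1$, view $\tau G_{ij}$ as a function of $(\mu_i,\lambda_j)\in[0,1]^2$. It is positive and convex in each variable separately, and hence so is its square. The square is therefore at most the bilinear interpolation of its corner values $\frac14,\tau,\tau,\tau^2$. This is \eqref{eq:entry}.

Sum \eqref{eq:entry} over $i$ and $j$, using $A\lambda=A^{\mathsf T}\mu=\one$ and $4\tau^2\ge t$. For the Frobenius norm we get
\[
\|G\|_F^2\le\frac{t^2}{4\tau^2}+\frac{2t}\tau+\frac1q\le m+\frac{2t}{\tau}.
\]
Also $\|y\|_2^2+\|z\|_2^2\le t/\tau$. Hence $\|K\|_F^2\le m+1+3t/\tau\le m+1+6\sqrt{\bar s}$. The arithmetic-geometric mean inequality for the squared singular values gives
\[
|\det K|\le\Big(1+\frac{6\sqrt{\bar s}}{m+1}\Big)^{(m+1)/2}\le e^{3\sqrt{\bar s}}.
\]
Since $u$ divides $\det A\ne0$, we conclude that $u\le\tau^{\bar s}e^{3\sqrt{\bar s}}=N_+(s)$.\qed

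\section{Proof of Lemma \ref{lem:core}}\label{app:core}

Put $\sigma=(\sqrt\ell-3)/2$ and $\zeta=e^{2\pi i/\ell}$. Let $\mathcal R$ be the set of nonzero squares modulo $\ell$, and let $\eta=\sum_{r\in\mathcal R}\zeta^r$. Gauss's identity is $(2\eta+1)^2=\ell^*$, where $\ell^*=(-1)^{(\ell-1)/2}\ell$. Hence $\eta^2+\eta+m=0$ for the integer $m=(1-\ell^*)/4$, and
\begin{equation}\label{eq:gauss}
(\eta-\zeta)(\eta+\zeta+1)=-(\zeta^2+\zeta+m).
\end{equation}
Gauss's identity also shows that every Galois conjugate of $\eta-\zeta$ has modulus at least $\sigma$.

Index the coordinates of $\Z^\ell$ by residues modulo $\ell$. Let $p_j$ be the indicator vector of $(\mathcal R\setminus\{1\})+j$. Let $\Lambda$ be the lattice generated by the $\ell-2$ zero-one vectors $\one,p_0,\dots,p_{\ell-4}$.

\emph{Step 1: these generators extend to a basis of $\Z^\ell$.} It suffices to prove that they are independent modulo every prime $p$. Suppose that $\alpha\one+\sum_j\alpha_jp_j\equiv0\pmod p$, and put $\phi(z)=\sum_{j=0}^{\ell-4}\alpha_jz^j$. The map $e_i\mapsto\zeta^i$ sends $\one$ to $0$ and $p_j$ to $\zeta^j(\eta-\zeta)$. So $\phi(\zeta)(\eta-\zeta)\in p\Z[\zeta]$. By \eqref{eq:gauss},
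\[
\phi(\zeta)(\zeta^2+\zeta+m)\in p\Z[\zeta].
\]
The polynomial $\phi(z)(z^2+z+m)$ has degree at most $\ell-2$, and $1,\zeta,\dots,\zeta^{\ell-2}$ is a $\Z$-basis of $\Z[\zeta]$. So this polynomial vanishes modulo $p$. Its second factor is monic, so $\phi\equiv0$, and then $\alpha\equiv0$.

\emph{Step 2: $\Lambda$ has covolume at least $\sigma^{\ell-3}$ in its span.} Let $\Pi$ be the orthogonal projection onto $\one^\perp$. The circulant map $e_j\mapsto p_j$ is normal and commutes with $\Pi$. Its eigenvalues on $\one^\perp$ are the conjugates of $\eta-\zeta$, so its singular values there are at least $\sigma$. The Gram determinant of $\Pi e_0,\dots,\Pi e_{\ell-4}$ is $1-(\ell-3)/\ell=3/\ell$. Thus $\Pi p_0,\dots,\Pi p_{\ell-4}$ span a parallelepiped of volume at least $\sigma^{\ell-3}\sqrt{3/\ell}$. Multiplying by $\|\one\|_2=\sqrt\ell$ proves the claim.

\emph{Step 3: one more equation.} By Step 1, the orthogonal projection of $\Z^\ell$ onto the plane $\Lambda^\perp$ is a lattice isomorphic to $\Z^\ell/\Lambda$. It is generated by vectors of length at most $1$. A planar lattice has a basis attaining its successive minima, so this one has a basis $v_1,v_2$ of vectors of length at most $1$. Let $j\ge0$ be the least integer for which $v'=v_2+jv_1$ has length at least $1$. Then $1\le\|v'\|_2\le2$, and $v_1,v'$ is a basis.

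Lift $v'$ to $c\in\Z^\ell$. After subtracting an element of $\Lambda$, we may assume that $c-v'$ is a combination of the generators of $\Lambda$ with coefficients in $[0,1)$. After adding $2\cdot\one\in\Lambda$, we have $c\in\{0,\dots,\ell+2\}^\ell$.

The generators of $\Lambda$ together with $c$ extend to a basis of $\Z^\ell$, and they span a parallelepiped of volume at least $\sigma^{\ell-3}$. Let $\xi^0$ be the vector of signed maximal minors of the matrix with these $\ell-1$ rows. It is primitive and spans the kernel of that matrix. By the Cauchy--Binet formula, $\|\xi^0\|_2\ge\sigma^{\ell-3}$.

\emph{Step 4: zero-one coefficients.} Write $c=\sum_{j=0}^{k-1}2^jc^{(j)}$, with zero-one vectors $c^{(j)}$ and $k=O(\log\ell)$. To the $\ell$ unknowns $\xi$, add unknowns $y_j,y'_j,z_j$ for $0\le j<k$, and set $y_k=y'_k=0$. Keep the $\ell-2$ equations saying that $\xi$ is orthogonal to the generators of $\Lambda$. Replace $c\cdot\xi=0$ by
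\[
y_j+z_j=0,\qquad y'_j+z_j=0,\qquad z_j+y_{j+1}+y'_{j+1}+c^{(j)}\cdot\xi=0\qquad(0\le j<k),
\]
together with $y_0=0$. The displayed equations give $y_j=2y_{j+1}+c^{(j)}\cdot\xi$. They determine all new unknowns as integer linear forms in $\xi$, with $y_0=c\cdot\xi$. So we have a zero-one system $Ax=0$ of $\ell+3k-1$ equations in $\ell+3k$ unknowns. Its solutions form a line, spanned by a primitive integer vector that extends $\xi^0$.

\emph{Step 5: signs.} Let $n=\ell+3k+1$ and add an unknown $x_n$. Impose $\sum_{i=1}^nx_i=0$, and replace each equation $(Ax)_j=0$ by $2(Ax)_j-\sum_{i=1}^nx_i=0$. This gives an $(n-1)\times n$ sign matrix, whose kernel is again spanned by a primitive integer vector extending $\xi^0$. Change the signs of columns so that this vector becomes nonnegative. Call it $h$, and call the rows $b_2,\dots,b_n$. Then $H\ge\|\xi^0\|_2\ge\sigma^{\ell-3}$. Add the first row $b_1=\one$ to obtain $B$.

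The cofactors of the first row form a nonzero vector proportional to $h$. Each is, up to sign, the determinant of a sign matrix of order $n-1$, and so is divisible by $2^{n-2}$. Since $h$ is primitive, the cofactor vector is a nonzero integer multiple of $2^{n-2}h$. Thus $|\det B|\ge2^{n-2}H$. By Cramer's rule and Hadamard's inequality, the entries of $B^{-1}$ are bounded in absolute value by
\[
\frac{n^{n/2}}{2^{n-2}\sigma^{\ell-3}}
=\frac{(\ell/4)^{\ell/2}\,e^{O(\log^2\ell)}}{(\ell/4)^{\ell/2}\,e^{-O(\sqrt\ell)}}=e^{O(\sqrt\ell)}.
\]
This proves the lemma.\qed

\section{Proof of Theorem \ref{thm:gap} and Corollary \ref{cor:rate}}\label{app:rate}

\textbf{The theorem.}\quad
The least positive element of $V_d$ is $1/d$. If $s\le0$, then $q_*\le1/d$, and Theorem~\ref{thm:exact} gives $C_d=F(1/d)$.

Let $s\ge0$ and $\mathcal J=[\lfloor r_*\rfloor,\lceil r_*\rceil]\subseteq[2,d]$. The reciprocals of both endpoints of $\mathcal J$ lie in $V_d$. By unimodality, $C_d$ is the maximum of $F(1/r)$ over those $r\in\mathcal J$ with $1/r\in V_d$. From $\epsilon e^\epsilon=\gamma(1+\gamma q_*)$ we obtain
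\[
C_\infty-F(q)=y-1-\log y,\qquad y=\frac{1+\gamma q_*}{1+\gamma q}.
\]
If $r=1/q\in\mathcal J$, then both $q/q_*$ and $y$ lie in $[2/3,3/2]$. Also $|y-1|=\gamma qq_*|r-r_*|/(1+\gamma q)$. Hence, with absolute implied constants,
\begin{equation}\label{eq:quad}
C_\infty-F(1/r)\asymp(y-1)^2\asymp\omega^2(r-r_*)^2\qquad(r\in\mathcal J).
\end{equation}
By Theorem~\ref{thm:values}(a), every $r\in\mathcal J$ with $1/r\in V_d$ has denominator at most $N_+(s+1)$. This gives the lower bound. A nearest fraction to $r_*$ with denominator at most $N_-(s-1)$ lies in $\mathcal J$, and its reciprocal lies in $V_d$ by Theorem~\ref{thm:values}(b). This gives the upper bound.\qed

\textbf{The corollary.}\quad
For $\epsilon$ in a compact subinterval of $(0,\infty)$, we have $\omega\asymp1$ and $s=d-O(1)$. So both $N_+(s+1)$ and $N_-(s-1)$ have the form
\begin{equation}\label{eq:N}
N=(d/4)^{d/2}e^{O(d^{0.53})}.
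\end{equation}
The function $\epsilon\mapsto r_*$ is real analytic. It is nonconstant, because it tends to infinity with $\epsilon$.

(a) The bound $\rho(r,N)\le1/\lfloor N\rfloor$ gives the upper estimate. For the lower estimate, fix a fraction $v_0/u_0$ in the interior of the image of $[\epsilon_1,\epsilon_2]$ under $r_*$. Let $N=N_+(d)$, which is at least $N_+(s+1)$ and also has the form \eqref{eq:N}. For large $d$, some $\epsilon$ in the interval has $r_*=v_0/u_0+1/(2u_0N)$. Every other fraction with denominator at most $N$ is at distance at least $1/(u_0N)$ from $v_0/u_0$. So $\rho(r_*,N)\ge1/(2u_0N)$, and Theorem~\ref{thm:gap} applies.

(b) By the Borel--Cantelli lemma, for almost every $r$ there is $\kappa>0$ such that
\[
|r-v/u|\ge\frac{\kappa}{u^2\log^2(2u)}\qquad\text{for all integers $v$ and $u\ge1$.}
\]
Dirichlet's theorem gives a fraction with $u\le N$ and $|r-v/u|\le1/(uN)$. For this fraction, the last display forces $u\ge\kappa N/\log^2(2N)$. Therefore
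\begin{equation}\label{eq:metric}
\frac{\kappa}{N^2\log^2(2N)}\le\rho(r,N)\le\frac{\log^2(2N)}{\kappa N^2}\qquad(N\ge1).
\end{equation}
Outside a discrete set, $\epsilon\mapsto r_*$ is a local diffeomorphism. So \eqref{eq:metric} holds at $r=r_*$ for almost every $\epsilon$. Together with \eqref{eq:N} and Theorem~\ref{thm:gap}, this proves the first assertion.

Finally, for $m\le d$ we have $U_m=F(1/r)$ with $r=m/k$ for some $1\le k\le m$. If $r\notin\mathcal J$, moving $r$ to the nearer endpoint of $\mathcal J$ increases $F(1/r)$. In either case the resulting fraction has denominator at most $d$. By \eqref{eq:quad} and \eqref{eq:metric}, uniformly in $m\le d$,
\[
C_\infty-U_m\ge c_1\omega^2\rho(r_*,d)^2\ge d^{-4-o(1)}.
\]
This proves the second assertion.\qed

\end{document}
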